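\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremL*}{Theorem L}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\id}{\mathrm{id}}

\title[Two-dimensional sets with positive reach]
{A short proof of the local characterization of two-dimensional sets with positive reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rataj and Zaj\'\i\v cek characterized at most two-dimensional sets with positive reach in $\R^d$ near points with one-dimensional tangent cone. Up to a $C^{1,1}$-diffeomorphism, such a set arises from a planar set of an explicit form by rotating its pieces about a common axis. We give a short proof of both directions of this theorem. It rests on the observation that, in suitable coordinates, the set is locally a union of uniformly Lipschitz graphs over the axis. The proof needs neither product integration nor the classification of planar sets with positive reach, and it treats tangent lines and tangent half-lines together.
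\end{abstract}

\maketitle

\section{Introduction}

The \emph{reach} of a nonempty closed set $A\subset\R^d$ is the supremum of those $\tau\geq0$ for which every point at distance less than $\tau$ from $A$ has exactly one nearest point in $A$. The class of sets with positive reach, due to Federer \cite{Fed59}, includes closed convex sets and compact $C^{1,1}$ submanifolds. The local structure of such sets is known only in special situations. Planar sets and one-dimensional sets were described in \cite{RZ17}. Points where the tangent cone $\Tan(A,a)$ has the largest possible dimension are covered by the following result \cite[Theorem~1.2]{Ly24}, which we quote for context only.

\begin{theoremL*}[Lytchak]
If $\reach A>0$, $a\in A$ and $\dim\Tan(A,a)=\dim A=k\geq1$, then some neighbourhood of $a$ in $A$ is the image of a $k$-dimensional convex body under a $C^{1,1}$-diffeomorphism.
\end{theoremL*}

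For a two-dimensional set this leaves, besides isolated points, the set
$$T_1(A):=\{a\in A:\ \dim\Tan(A,a)=1\}.$$
Near a point of $T_1(A)$, the set may consist of a segment and infinitely many thin leaves attached along it in unrelated directions (see \cite[Example~7.13]{RZ17}). Rataj and Zaj\'\i\v cek \cite{RZ26} proved that essentially nothing else can happen. We recall their two definitions and their main result \cite[Theorem~1.3]{RZ26}. We identify $\R$ with the \emph{axis} $\spa\{e_1\}$ and $\R^2$ with $\spa\{e_1,e_2\}$, and write $\pi:\R^d\to\R$ for the first coordinate.

\begin{definition}[B-sets]\label{Bset}
Let $J=[0,r]$ or $J=[-r,r]$, where $r>0$. Let $\psi\leq0\leq\vf$ be Lipschitz functions on $J$ which vanish at $0$ together with their derivatives (one-sided if $J=[0,r]$), and let $\vf$ and $-\psi$ be semiconcave on the interior of $J$. Then
$$B=\{(t,s)\in\R^2:\ t\in J,\ \psi(t)\leq s\leq\vf(t)\}$$
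is called a \emph{B-set}.
\end{definition}

\begin{definition}[multirotations]\label{multi}
A \emph{$2$-rotation} is an element of $SO(d)$ which fixes every vector orthogonal to some two-dimensional subspace of $e_1^\perp$. Let $E\subset\R$ be nonempty and compact. A mapping $\rho:\R^d\to\R^d$ is a \emph{multirotation associated with $E$} if it is the identity on $\pi^{-1}(E)$ and, for each component $\lambda$ of $\R\setminus E$, it agrees on $\pi^{-1}(\lambda)$ with some $2$-rotation.
\end{definition}

For a B-set $B$, the set $T_1(B)$ is a nonempty compact subset of the axis (Lemma~\ref{T1B}).

\begin{theorem}[Rataj, Zaj\'\i\v cek]\label{main}
Let $d\geq3$.
\begin{enumerate}
\item[{\rm (i)}] Suppose that $A\subset\R^d$ has positive reach, $\dim A\leq2$ and $a\in T_1(A)$. Then there are a B-set $B$, a multirotation $\rho$ associated with $T_1(B)$, an open set $U\supset\rho(B)$ and a $C^{1,1}$-diffeomorphism $\Phi:U\to\R^d$ such that $\Phi(0)=a$ and $\Phi(\rho(B))$ is a neighbourhood of $a$ in $A$.
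\item[{\rm (ii)}] Conversely, let $B$ be a B-set, $\rho$ a multirotation associated with $T_1(B)$ and $\Phi$ a $C^{1,1}$-diffeomorphism defined on an open set $U\supset\rho(B)$. Then $A:=\Phi(\rho(B))$ has positive reach, $\dim A\leq2$ and $\Phi(0)\in T_1(A)$.
\end{enumerate}
\end{theorem}

The purpose of this article is to give a simpler proof of Theorem~\ref{main}. The only earlier proof known to us is the one in \cite{RZ26}, and we keep its outline: straighten a curve in $A$ through $a$, then flatten the leaves by a Whitney extension of a mapping which is linear on each leaf. The combination of Lipschitz tangent planes with Whitney's theorem, and the reduction of their Lipschitzness to a pointwise estimate, are due to Lytchak \cite{Ly24}. From \cite{RZ26} we also take the comparison of two tangent planes with the plane of an inscribed triangle, and the use of midpoints in part~(ii).

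The new ingredient is Lemma~\ref{slices}: once the curve is straightened, every point of $A$ near $a$ lies on a $\frac14$-Lipschitz graph over the axis which is contained in $A$. It simplifies each of the main steps.
\begin{enumerate}
\item[(a)] At every point of a leaf it provides an almost horizontal direction, while the slice through the point provides an almost vertical one. A single triangle then gives the Lipschitz bound for the tangent planes. This replaces the arguments with fullness of simplices, Clarke tangent vectors and semicontinuity of tangent cones in \cite[Section~3]{RZ26}.
\item[(b)] We let the derivative of the flattening map solve a linear differential equation along the axis. The equation is a continuous counterpart of the product integral of \cite{RZ26}, in the spirit of Kato's transport of projections \cite[II, \S4.2]{Kato}. Its solution has no jumps, and Whitney's conditions reduce to two short computations.
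\item[(c)] The lemma allows us to approximate midpoints within a prescribed slice, and this identifies the B-set directly. The planar classification \cite[Theorem~6.4]{RZ17}, the results of Fu \cite{Fu85} and theorems on intersections of sets with positive reach, all used in \cite{RZ26}, are not needed in either direction.
\end{enumerate}
The case of a tangent half-line requires no separate reduction.

Section~2 collects notation and standard facts. In Section~3 we straighten the curve, prove Lemma~\ref{slices} and deduce the Lipschitzness of the tangent planes. In Section~4 we flatten the leaves and prove Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Basic notation}
We write points of $\R^d$ as $x=(t,y)=te_1+y$ and $x'=(t',y')$, with $y,y'\in e_1^\perp$. Derivatives with respect to a real variable are denoted by dots, and $\dim A$ is the topological dimension. The cone $\Tan(A,x)$ consists of all limits of sequences $c_i(x_i-x)$ with $c_i>0$ and $A\ni x_i\to x$. When $A$ is fixed, we put
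$$V_x:=\spa\Tan(A,x),\qquad P_x:=\pi_{V_x},$$
where $\pi_V$ is the orthogonal projection onto $V$. For two planes $V,V'$ through the origin,
\begin{equation}\label{gap}
\|\pi_V-\pi_{V'}\|=\max\{\dist(v,V'):\ v\in V,\ |v|=1\},
\end{equation}
both sides being the sine of the larger principal angle.

\subsection{Functions and mappings}
A function $\vf$ on an interval is \emph{semiconcave} if $\vf(t)-ct^2$ is concave for some $c\geq0$. A mapping is $C^{1,1}$ if its derivative is Lipschitz. A \emph{$C^{1,1}$-diffeomorphism} is a bijection between open subsets of $\R^d$ which is $C^{1,1}$ together with its inverse. Its derivative maps tangent cones onto tangent cones.

Compositions of Lipschitz $C^{1,1}$ mappings are Lipschitz and $C^{1,1}$. If $F$ is $C^{1,1}$ and $DF(0)$ is invertible, then $F$ is a bi-Lipschitz $C^{1,1}$-diffeomorphism on a small ball about $0$, by the inverse function theorem and the formula $D(F^{-1})=(DF\circ F^{-1})^{-1}$. If $F$ is Lipschitz and $C^{1,1}$, Taylor's formula at the midpoint gives a constant $c_F$ such that
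\begin{equation}\label{taylor}
\Big|F(p)-\frac{F(x)+F(x')}2\Big|\leq c_F\Big(\Big|p-\frac{x+x'}2\Big|+|x-x'|^2\Big)
\end{equation}
whenever the domain of $F$ contains $p$ and the segment $[x,x']$.

We use Whitney's extension theorem in the following form (see \cite{Gl} or \cite[Chapter~VI, Theorem~4]{St}).

\begin{fact}\label{Wh}
Let $M\subset\R^d$ be compact and $f:M\to\R^d$, and let $L(x):\R^d\to\R^d$ be linear for each $x\in M$. Suppose that for some $c$ and all $x,x'\in M$,
$$\|L(x')-L(x)\|\leq c|x'-x|,\qquad |f(x')-f(x)-L(x)(x'-x)|\leq c|x'-x|^2.$$
Then some $C^{1,1}$ mapping $F:\R^d\to\R^d$ satisfies $F=f$ and $DF=L$ on $M$.
\end{fact}

\subsection{Auxiliary results on sets with positive reach}
We quote only the following results about these sets.

\begin{fact}\label{Fed}
Let $0<\tau<\reach A$, and let $\xi$ be the nearest point mapping onto $A$.
\begin{enumerate}
\item[{\rm (i)}] On $\{p:\dist(p,A)\leq\tau/2\}$, the mapping $\xi$ is $2$-Lipschitz and
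$$\langle p-\xi(p),x-\xi(p)\rangle\leq|p-\xi(p)|\,|x-\xi(p)|^2/(2\tau),\qquad x\in A.$$
\item[{\rm (ii)}] $\dim V_x\leq\dim A$ for every $x\in A$.
\end{enumerate}
\end{fact}

Part (i) is \cite[Theorem~4.8 (7), (8)]{Fed59}. Part (ii) is \cite[Remark~4.15 (2)]{Fed59}; the proof sketched there is completed in \cite[Theorem~4.9]{RmZ}.

The next three lemmas are also known; see \cite[Proposition~16.20]{Th} for the first, \cite[Theorem~4.19]{Fed59} for the second, and \cite{Ly05,ILI} for the regularity of shortest curves, which implies the third. We include proofs for completeness.

\begin{lemma}\label{mid}
A nonempty closed set $A$ has positive reach if and only if there is $c>0$ such that
\begin{equation}\label{midpoint}
\dist\Big(\frac{x+x'}2,A\Big)\leq c|x-x'|^2,\qquad x,x'\in A.
\end{equation}
If $0<\tau<\reach A$, one can take $c=1/(2\tau)$.
\end{lemma}

\begin{proof}
Write $m:=(x+x')/2$ and $h:=|x-x'|$. Let $0<\tau<\reach A$. Since $\delta:=\dist(m,A)\leq h/2$, only the case $h<\tau$ needs proof. Both $x$ and $x'$ are within $h$ of $\xi(m)$. Averaging the inequalities of Fact~\ref{Fed}~(i) for these two points, with $p=m$, we get $\delta^2\leq\delta h^2/(2\tau)$.

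Conversely, assume \eqref{midpoint}, and let $p$ have two distinct nearest points $x,x'\in A$, at distance $\eta$. Then $|p-m|^2=\eta^2-h^2/4$, so
$$ch^2\geq\dist(m,A)\geq\eta-|p-m|\geq h^2/(8\eta).$$
Thus $\eta\geq1/(8c)$.
\end{proof}

\begin{lemma}\label{image}
Let $\reach A>0$ and $\delta>0$, and let $F$ be a bi-Lipschitz $C^{1,1}$ mapping of the open $\delta$-neighbourhood of $A$ into $\R^d$. Then $\reach F(A)>0$.
\end{lemma}

\begin{proof}
The set $F(A)$ is closed. We check \eqref{midpoint} for its points $F(x),F(x')$. If $|x-x'|<\delta$, use \eqref{taylor} with $p\in A$ nearest to $(x+x')/2$. For the other pairs, $|F(x)-F(x')|$ is bounded away from zero, and the trivial bound $|F(x)-F(x')|/2$ suffices.
\end{proof}

\begin{lemma}\label{curves}
Let $0<\tau<\reach A$. There is $K$ such that for all $x,x'\in A$ with $|x-x'|\leq\tau$ some $C^{1,1}$ curve $\gamma:[0,1]\to A$ from $x$ to $x'$ satisfies
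$$|\dot\gamma(s)-(x'-x)|\leq K|x'-x|^2,\qquad s\in[0,1].$$
\end{lemma}

\begin{proof}
Put $h:=|x-x'|$. For $n\geq2$, choose points $x=x_0,x_1,\dots,x_n=x'$ in $A$ minimizing $\sum|d_i|^2$, where $d_i:=x_i-x_{i-1}$. Comparison with the $\xi$-images of equally spaced points of $[x,x']$ gives $\sum|d_i|^2\leq4h^2/n$. By minimality and the parallelogram law, $x_i$ is a point of $A$ nearest to $(x_{i-1}+x_{i+1})/2$ for $0<i<n$. So Lemma~\ref{mid} yields
\begin{equation}\label{second}
|d_{i+1}-d_i|\leq\frac1\tau|d_i+d_{i+1}|^2\leq\frac2\tau\big(|d_i|^2+|d_{i+1}|^2\big).
\end{equation}
Summing, we get $|d_i-d_j|\leq16h/n$ for all $i,j$. The mean of the $d_i$ is $(x'-x)/n$, so $|d_i|\leq17h/n$. Now \eqref{second} gives $|d_{i+1}-d_i|\leq Kh^2/n^2$ with $K:=34^2/\tau$.

Let $\gamma_n$ be the polygon with $\gamma_n(i/n)=x_i$. Let $g_n$ be the piecewise affine mapping with $g_n(0)=nd_1$ and $g_n(i/n)=nd_i$ for $i\geq1$. The $g_n$ are uniformly bounded and $Kh^2$-Lipschitz, and $|g_n-\dot\gamma_n|\leq Kh^2/n$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\gamma_n)$ converges to a curve $\gamma$ in $A$ with $Kh^2$-Lipschitz derivative. Finally, $x'-x$ is the mean value of $\dot\gamma$.
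\end{proof}

It remains to describe $T_1(B)$ for a B-set.

\begin{lemma}\label{T1B}
Let $B$ be as in Definition~\ref{Bset}, and let $c>0$ be such that $\vf(t)-ct^2/2$ and $-\psi(t)-ct^2/2$ are concave. Then $T_1(B)$ is the set of all $z\in J$ such that
\begin{equation}\label{pinch}
\vf(t)-\psi(t)\leq c(t-z)^2,\qquad t\in J.
\end{equation}
This set is compact, and it contains $0$ and every interior point of $J$ at which $\vf=\psi$.
\end{lemma}

\begin{proof}
For each $z$, the function $g_z(t):=\vf(t)-\psi(t)-c(t-z)^2$ is concave, and \eqref{pinch} says that $g_z\leq0$. If \eqref{pinch} holds, then $\Tan(B,z)$ clearly spans the axis.

Conversely, let $(z,s)\in T_1(B)$. This point lies on the graph of a convex combination of $\vf$ and $\psi$, so $B$ has a non-vertical tangent vector there. Hence it has no vertical one, and $\vf(z)=\psi(z)=s=0$. As $J\subset B$, the tangent cone spans the axis, which forces $\dot\vf(z)=\dot\psi(z)=0$. So $g_z(z)=\dot g_z(z)=0$, and $g_z\leq0$ by concavity.

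In the same way, $g_0\leq0$. If $z$ is an interior point with $\vf(z)=\psi(z)$, concavity gives $k$ such that $-c(t-z)^2\leq g_z(t)\leq k(t-z)$ on $J$, whence $k=0$ and $g_z\leq0$. Compactness is clear from \eqref{pinch}.
\end{proof}

\section{Lipschitzness of the tangent planes on leaves}

\subsection{Normal position}

\begin{definition}\label{normal}
Let $A\subset\R^d$ have positive reach and $\dim A\leq2$, and put
$$N:=\{(t,y)\in A:\ |t|\leq2,\ |y|\leq2\}.$$
We say that $A$ is in \emph{normal position} if the following holds with $I=[0,1]$ or with $I=[-1,1]$, where $rI:=\{rt:t\in I\}$.
\begin{enumerate}
\item[(N1)] $3I\subset A$.
\item[(N2)] If $(t,y)\in N$, then $t\in2I$ and $|y|\leq t^2/100$.
\item[(N3)] If $x,x'\in A$ and $|x-x'|\leq10$, then some $C^1$ curve $\gamma:[0,1]\to A$ from $x$ to $x'$ satisfies $|\dot\gamma-(x'-x)|\leq|x'-x|^2/100$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{straight}
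Let $A$ and $a$ be as in Theorem~\ref{main}~{\rm (i)}. There is a bi-Lipschitz $C^{1,1}$-diffeomorphism $\Psi$ of $\R^d$ onto itself such that $\Psi(a)=0$ and $\Psi(A)$ is in normal position.
\end{lemma}

\begin{proof}
After an isometry, $a=0$ and $T:=\Tan(A,0)$ is $[0,\infty)$ or $\R$. By the definition of the tangent cone,
\begin{equation}\label{cone}
t\in T\ \text{ and }\ |y|\leq|t|\quad\text{for all $(t,y)\in A$ near $0$.}
\end{equation}
Take $x,x'\in A$ with $t'>0$, where $x=0$ if $T=[0,\infty)$ and $t<0$ if $T=\R$. If they are close enough to $0$, the curve $\gamma$ of Lemma~\ref{curves} has nonvanishing derivative and stays where \eqref{cone} holds. It meets the hyperplane $\pi^{-1}(0)$, so $\gamma(s_0)=0$ for some $s_0<1$, and $0\neq\dot\gamma(s_0)\in T$. Moreover, $s_0>0$ if $T=\R$. Inverting $\pi\circ\gamma$ near $s_0$, we see that for some $\delta>0$ the set $A$ contains the graph of a $C^{1,1}$ mapping $g:T\cap[-\delta,\delta]\to e_1^\perp$ with $g(0)=\dot g(0)=0$.

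Extend $g$ to $\R$ along its tangents at the two endpoints. The shear $(t,y)\mapsto(t,y-g(t))$ is a bi-Lipschitz $C^{1,1}$-diffeomorphism whose derivative at $0$ is the identity. Replace $A$ by its image. It has positive reach by Lemma~\ref{image}, has the same dimension and the same tangent cone at $0$, and contains $T\cap[-\delta,\delta]$. Let $\tau$ and $K$ be as in Lemma~\ref{curves} for this set. For $x=(t,y)\in A$ near $0$, the initial velocity of the curve from $0$ to $x$ lies in the axis, so $|y|\leq K|x|^2\leq2Kt^2$ by \eqref{cone}.

A dilation with ratio $\mu$ replaces $\delta,\tau,K$ by $\mu\delta,\mu\tau,K/\mu$. For large $\mu$ we obtain (N1)--(N3) with $I=T\cap[-1,1]$.
\end{proof}

For the rest of this section, $A$ is in normal position. A curve as in (N3) with $x\neq x'$ will be called a \emph{connecting curve}. It satisfies
\begin{equation}\label{tenth}
|\dot\gamma-(x'-x)|\leq|x'-x|/10.
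\end{equation}
Hence it stays within $|x'-x|/10$ of $[x,x']$, and its velocities and its chords $\gamma(s)-x$, $s>0$, make angles less than $15^\circ$ with $x'-x$. Since $\dot\gamma(0)\in V_x$, (N3) also contains a form of Federer's inequality \cite[Theorem~4.18]{Fed59}:
\begin{equation}\label{fed}
|(\id-P_x)(x'-x)|\leq|x'-x|^2/100,\qquad x,x'\in A,\ |x'-x|\leq10.
\end{equation}
Put $M:=N\cap\pi^{-1}(I)$. By (N2) and \eqref{tenth}, connecting curves between points of $M$ stay in $N$.

\subsection{Slices and leaves}

\begin{lemma}\label{slices}
\begin{enumerate}
\item[{\rm (i)}] Each point of $N$ lies on the graph of a $\frac14$-Lipschitz mapping $2I\to e_1^\perp$, this graph being contained in $N$.
\item[{\rm (ii)}] If $x,x'\in M$ and $m=(x+x')/2$, then some $p\in M$ satisfies $\pi(p)=\pi(m)$ and $|p-m|\leq|x-x'|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x=(t,y)\in N$, let $b\neq t$ be an endpoint of $3I$, and put $\ell:=|b-t|\leq5$. By (N2), $|y|\leq\ell/10$, both when $b=0$ and when $|b|=3$. By \eqref{tenth}, the velocity of a connecting curve from $x$ to $(b,0)$ differs from $(b-t,-y)$ by at most $0.11\ell$. So its first coordinate has absolute value at least $0.89\ell$, and its component in $e_1^\perp$ has norm at most $0.21\ell$. The curve is therefore a $\frac14$-Lipschitz graph over the interval between $t$ and $b$. Join the graphs obtained for the endpoints $b\neq t$, and restrict to $2I$. The result stays within $|y|+1<2$ of the axis, so it lies in $N$.

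(ii) The curve from (N3) gives a point $\gamma(1/2)\in N$ within $|x-x'|^2/100$ of $m$. Move this point along the graph from (i) until its first coordinate is $\pi(m)$.
\end{proof}

Let $Z$ be the set of all $z\in2I$ for which the slice $N\cap\pi^{-1}(z)$ consists of the single point $z$. By (N2), $0\in Z$. Each graph in Lemma~\ref{slices}~(i) passes through all points of $Z$, so
\begin{equation}\label{Z}
|y|\leq|t-z|/4,\qquad (t,y)\in N,\ z\in Z.
\end{equation}
In particular, $Z$ is closed. Let $\Lambda$ be the countable, possibly empty, family of components of $I\setminus Z$. These are relatively open subintervals of $I$ of length at most $1$. The sets $M_\lambda:=M\cap\pi^{-1}(\lambda)$, $\lambda\in\Lambda$, are the \emph{leaves}.

\begin{proposition}\label{planes}
If $x$ and $x'$ belong to the same leaf, then $\dim V_x=2$ and $\|P_x-P_{x'}\|\leq|x-x'|/2$.
\end{proposition}

\begin{proof}
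\emph{Step 1: a pointwise estimate.} Fix $x\in N$ with $\pi(x)\notin Z$. We claim that $\dim V_x=2$ and
\begin{equation}\label{pointwise}
\|P_x-P_{x'}\|\leq\tfrac25|x-x'|\quad\text{for all $x'\in A$ sufficiently close to $x$.}
\end{equation}
Two arcs in $A$ issue from $x$: a part of the graph from Lemma~\ref{slices}~(i), and a connecting curve to another point of the same slice. Let $x'\in A$ and let $h:=|x'-x|\in(0,1)$ be so small that these arcs contain points $p_1$ and $p_2$, respectively, at distance $h$ from $x$. The vector $p_1-x$ is within $15^\circ$ of the axis, and $p_2-x$ is within $15^\circ$ of $e_1^\perp$. So the lines $xp_1$ and $xp_2$ make an angle of at least $60^\circ$, and one of them, say $xp$, makes an angle of at least $30^\circ$ with the line $xx'$.

Consequently, every unit vector of the plane $V:=\spa\{x'-x,p-x\}$ has the form
$$\alpha(x'-x)+\beta(p-x),\qquad|\alpha|,|\beta|\leq2/h.$$
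By \eqref{fed}, both $x'-x$ and $p-x=(p-x')-(x-x')$ are within $(4h^2+h^2)/100$ of each of $V_x$ and $V_{x'}$. Hence every unit vector of $V$ is within $h/5<1$ of each of these spaces. Their dimensions are therefore at least $2$, and equal to $2$ by Fact~\ref{Fed}~(ii). By \eqref{gap}, both $P_x$ and $P_{x'}$ are within $h/5$ of $\pi_V$, which proves the claim.

\emph{Step 2: passing along a curve.} Now let $\gamma$ be a connecting curve between two points $x,x'$ of a leaf $M_\lambda$. Suppose that $\pi(\gamma(s))=z\in Z$ for some $s$. Then $\gamma(s)=z$, and $\dot\gamma(s)$ is within $15^\circ$ of the axis by \eqref{Z}. So all velocities of $\gamma$ are within $45^\circ$ of the axis, and $\pi\circ\gamma$ is monotone. Then $z$ lies between $t$ and $t'$, hence in $\lambda$, a contradiction.

Thus \eqref{pointwise} applies at every point of $\gamma$. Put $g(s):=P_{\gamma(s)}$ and $\ell:=|x-x'|/2$. As $|\dot\gamma|\leq\frac{11}{10}|x-x'|$, for each $s$ we have $\|g(\sigma)-g(s)\|\leq\ell|\sigma-s|$ for all $\sigma$ near $s$. So $g$ is continuous, and the largest $s$ with $\|g(s)-g(0)\|\leq\ell s$ must be $1$.
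\end{proof}

\section{Local structure at points with one-dimensional tangent cone}

\subsection{Flattening the leaves}

\begin{proposition}\label{flat}
Let $A$ be in normal position. There are a $C^{1,1}$ mapping $F:\R^d\to\R^d$ and unit vectors $n_\lambda\in e_1^\perp$, $\lambda\in\Lambda$, such that $DF(0)=\id$, $F$ fixes each point of $I$, $\pi\circ F=\pi$ on $M$, and $F(M_\lambda)\subset\spa\{e_1,n_\lambda\}$ for every $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
All bounds and Lipschitz constants in this proof, including those implicit in $O(\cdot)$, are independent of $\lambda$.

\emph{Step 1: the derivative along the axis.} For $t\in\lambda$, the plane $V_t$ at the axis point $t$ contains $e_1$. Choose $t_\lambda\in\lambda$ and a unit vector $w_\lambda\in V_{t_\lambda}\cap e_1^\perp$. By Proposition~\ref{planes}, $\langle P_tw_\lambda,w_\lambda\rangle\geq1/2$ on $\lambda$, and
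$$u(t):=\frac{P_tw_\lambda}{\langle P_tw_\lambda,w_\lambda\rangle},\qquad t\in\lambda,$$
is bounded and Lipschitz on $\lambda$. Since $P_te_1=e_1$, we have $u(t)\in e_1^\perp$ and $V_t=\spa\{e_1,u(t)\}$. Also $\langle u(t),w_\lambda\rangle=1$.

Define operators $\Omega(t)$ on $e_1^\perp$ by $\Omega(t)y:=\langle y,w_\lambda\rangle\,\dot u(t)$ if $t\in\lambda\in\Lambda$ and $\dot u(t)$ exists, and by $\Omega(t):=0$ for all other $t\in I$. Since $\Omega$ is bounded and measurable, Picard iteration gives a Lipschitz solution on $I$ of the linear equation
$$\dot Q(t)=-Q(t)\Omega(t)\ \text{ a.e.},\qquad Q(0)=\id.$$
Extend the operators $Q(t)$ from $e_1^\perp$ to $\R^d$ by $Q(t)e_1:=e_1$. Almost everywhere on $\lambda$ we have $\Omega u=\dot u$, so the Lipschitz mapping $Qu$ has derivative $-Q\Omega u+Q\dot u=0$. It is therefore a constant vector $v_\lambda\in e_1^\perp$ on $\lambda$. It follows that the linear mapping
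$$G_\lambda x:=\pi(x)e_1+\langle x,w_\lambda\rangle v_\lambda$$
agrees with $Q(t)$ at $e_1$ and at $u(t)$, hence on $V_t$, for every $t\in\lambda$.

\emph{Step 2: the data to be extended.} Put $\Delta(t):=G_\lambda-Q(t)$ for $t\in\lambda$, and $\Delta(t):=0$ for $t\in I\cap Z$. Then $\Delta$ is bounded, it is Lipschitz on each $\lambda$, and $\Delta(t)P_t=0$. For $x=(t,y)\in M$ define
$$f(x):=Q(t)x+\Delta(t)x,\qquad L(x):=Q(t)+\Delta(t)P_x.$$
Thus $f=G_\lambda$ on $M_\lambda$, $f$ fixes each point of $I$, and $L(0)=\id$. We have $\Delta(t)x=\Delta(t)(\id-P_t)y$ and $\Delta(t)P_x=\Delta(t)(P_x-P_t)$. So \eqref{fed} and Proposition~\ref{planes}, applied to the points $(t,0)$ and $x$, give
\begin{equation}\label{jet}
f(x)=Q(t)x+O(|y|^2),\qquad L(x)=Q(t)+O(|y|).
\end{equation}

\emph{Step 3: Whitney's conditions.} Let $x,x'\in M$ and $h:=|x'-x|$. If $x$ and $x'$ lie in the same leaf, then $L(x')-L(x)=O(h)$ by Proposition~\ref{planes}, and by \eqref{fed},
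$$f(x')-f(x)-L(x)(x'-x)=\Delta(t)(\id-P_x)(x'-x)=O(h^2).$$
Otherwise the closed interval between $t$ and $t'$ meets $Z$, so $|y|,|y'|\leq h$ by \eqref{Z}. Now \eqref{jet} gives $L(x')-L(x)=O(h)$ and, because $Q(t')e_1=Q(t)e_1$,
$$f(x')-f(x)-L(x)(x'-x)=(Q(t')-Q(t))y'+O(h^2)=O(h^2).$$
Let $F$ be given by Fact~\ref{Wh}, and choose unit vectors $n_\lambda\in e_1^\perp$ with $v_\lambda\in\R n_\lambda$. Since $M$ is the union of $I$ and the leaves, $F$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of {\rm (i)}]
Take $\Psi$ from Lemma~\ref{straight}. We use the notation of Section~3 for $\Psi(A)$, and take $F$ and $n_\lambda$ from Proposition~\ref{flat}. Let $W$ be an open ball about $0$ on which $F$ is a bi-Lipschitz $C^{1,1}$-diffeomorphism. By (N2), for small $r\in(0,1)$ the set $M^r:=M\cap\pi^{-1}(rI)$ is a compact neighbourhood of $0$ in $\Psi(A)$ contained in $W$. It suffices to show that $S:=F(M^r)$ has the form $\rho(B)$. The assertion then holds with $U:=F(W)$ and $\Phi:=\Psi^{-1}\circ(F|_W)^{-1}$.

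Write $S_t:=S\cap\pi^{-1}(t)$. On $M^r$, the mapping $F$ is bi-Lipschitz, preserves $\pi$ and fixes the axis. So Lemma~\ref{slices}, \eqref{taylor} and (N2) give $C>0$, independent of $r$, such that for $t,t'\in rI$:
\begin{enumerate}
\item[(S1)] $\dist(x,S_{t'})\leq C|t-t'|$ for $x\in S_t$;
\item[(S2)] $\dist\big((x+x')/2,S_{(t+t')/2}\big)\leq C|x-x'|^2$ for $x\in S_t$, $x'\in S_{t'}$;
\item[(S3)] $te_1\in S_t$, and $|x-te_1|\leq Ct^2$ for $x\in S_t$.
\end{enumerate}
By (S3), we can fix $r$ so small that each $S_t$ has diameter less than $1/(2C)$.

\emph{Step 1: the slices are segments.} For $t\in\lambda\cap rI$, the slice $S_t$ is a compact subset of the line $te_1+\R n_\lambda$ with more than one point. If it had a gap of length $\ell$, then by (S2) it would contain a point within $C\ell^2<\ell/2$ of the centre of the gap, which is absurd. Hence
\begin{equation}\label{segment}
S_t=\{te_1+sn_\lambda:\ \psi(t)\leq s\leq\vf(t)\},\qquad t\in\lambda\cap rI,
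\end{equation}
where $\psi(t)\leq0\leq\vf(t)$ and $\psi(t)<\vf(t)$. We call $te_1+\vf(t)n_\lambda$ the \emph{top} of $S_t$. For $t\in Z\cap rI$ we have $S_t=\{te_1\}$; we call this point the top and put $\vf(t)=\psi(t)=0$.

\emph{Step 2: $\vf$ and $\psi$ define a B-set.} By symmetry it is enough to treat $\vf$. By (S3), $\vf(0)=\dot\vf(0)=0$. Next,
$$\vf(t)\leq\vf(t')+C|t-t'|,\qquad t,t'\in rI.$$
This is trivial for $t\in Z$. For $t\in\lambda$ and $t'\in\lambda\cup Z$, apply (S1) to the top of $S_t$. In the remaining case some $z\in Z$ lies between $t$ and $t'$, and $\vf(t)\leq C|t-z|$ by the previous case. So $\vf$ is $C$-Lipschitz.

Let $t$ be an interior point of $rI$ and let $h>0$ be small. If $t\notin Z$, apply (S2) to the tops of $S_{t+h}$ and $S_{t-h}$. If $t\in Z$, apply it twice, to the top of $S_{t\pm h}$ and the point $(t\mp h)e_1$. Each of these pairs has distance at most $2(1+C)h$, so in both cases
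$$\vf(t+h)+\vf(t-h)-2\vf(t)\leq C'h^2,\qquad C':=16C(1+C)^2.$$
We conclude by the classical argument of Schwarz. At each interior point, the continuous function $g(t):=\vf(t)-C't^2$ has negative second differences for all small $h$. Hence the difference of $g$ and an affine function has no interior local minimum. So $g$ lies above its chords, that is, it is concave. Thus $\vf$ and $\psi$ define a B-set $B$ over $J=rI$.

\emph{Step 3: the multirotation.} By Lemma~\ref{T1B}, $T_1(B)$ is contained in $Z$ and contains every point of $Z$ interior to $rI$. So each nonempty interval $\lambda\cap rI$ lies in a component of $\R\setminus T_1(B)$, and different intervals lie in different components. Over the component containing $\lambda\cap rI$, let $\rho$ be a $2$-rotation taking $e_2$ to $n_\lambda$. It exists because $d\geq3$, so that these two vectors lie in a two-dimensional subspace of $e_1^\perp$. Elsewhere let $\rho$ be the identity. Then $\rho$ is a multirotation associated with $T_1(B)$, and $\rho(B)=S$ by \eqref{segment}.
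\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Let $J,\vf,\psi,c$ be as in Lemma~\ref{T1B}, and put $S:=\rho(B)$. The mapping $\rho$ is injective, preserves $\pi$, and satisfies $|\rho(x)-z|=|x-z|$ for all $z$ on the axis. So it is continuous at points of the axis, and near any other point of $B$ it is a rotation. Hence $S$ is compact and homeomorphic to $B$, and $\dim S\leq2$. As $J\subset S$, inequality \eqref{pinch} with $z=0$ shows that $0\in T_1(S)$.

We verify \eqref{midpoint} for $S$. Let $m$ be the midpoint of $x=\rho(t,s)$ and $x'=\rho(t',s')$, where $(t,s),(t',s')\in B$ and $h:=t'-t\geq0$. Put $\bar t:=(t+t')/2$. If $[t,t']$ meets $T_1(B)$, then $|s|,|s'|\leq ch^2$ by \eqref{pinch}, so $m$ is within $ch^2$ of $\bar te_1\in S$. Otherwise $\rho$ is a single rotation over $[t,t']$, so $m=\rho(\bar t,(s+s')/2)$, and semiconcavity gives
$$\psi(\bar t)-ch^2\leq\frac{s+s'}2\leq\vf(\bar t)+ch^2.$$
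In both cases $\dist(m,S)\leq ch^2\leq c|x-x'|^2$. Thus $\reach S>0$ by Lemma~\ref{mid}.

The diffeomorphism $\Phi$ is bi-Lipschitz on a compact neighbourhood of $S$, so $A=\Phi(S)$ has positive reach by Lemma~\ref{image}. Finally, $\dim A=\dim S\leq2$, and $\Tan(A,\Phi(0))=D\Phi(0)\Tan(S,0)$ is one-dimensional.
\end{proof}

\end{document}
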